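\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sL}{\mathcal L}
\newcommand{\sS}{\mathcal S}
\newcommand{\sY}{\mathcal Y}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\pr}{pr}

\title[Cremona equivalence of quartic K3 surfaces]{Cremona equivalence of quartic K3 surfaces: a Torelli theorem and a decision procedure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
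We prove that the existence, and the least degree, of a Cremona transformation inducing a given isomorphism of smooth quartic surfaces depend only on the two hyperplane classes and on the N\'eron--Severi lattice inside the K3 lattice. They do not depend on the periods. We also prove that Cremona equivalence of quartic K3 surfaces is decidable. Both results hold in every Picard number, without any generality assumption.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\C$. Two irreducible surfaces in $\P^3$ are \emph{Cremona equivalent} if a birational self-map of $\P^3$ restricts to a birational map between them. By a \emph{quartic K3 surface} we mean a quartic surface with at worst rational double points.

A very ample class $h$ with $h^2=4$ on a K3 surface $S$ gives a smooth quartic $S_h\subset\P^3$. For two such classes, the identity of $S$ gives an isomorphism $S_{h_1}\to S_{h_2}$. Let $c(S;h_1,h_2)$ be the least degree of a Cremona transformation inducing this isomorphism, and put $c(S;h_1,h_2)=\infty$ if there is none.

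Truong asked whether birational subvarieties of a projective space are always Cremona equivalent. This is so in codimension at least two, by Mella and Polastri \cite{MP09}. Oguiso \cite{Og16} showed that isomorphic smooth quartic surfaces may fail to be Cremona equivalent, and that they may be Cremona equivalent without being projectively equivalent. This leaves the following question, whose second part contains Gizatullin's problem on automorphisms of quartics.

\begin{question}\label{q}
(1) Which quartic K3 surfaces are Cremona equivalent? (2) Which isomorphisms of smooth quartics are induced by Cremona transformations?
\end{question}

Takahashi \cite{Ta98} found a necessary condition, which was applied by Oguiso and by Paiva and Quedo \cite{PQ23}. The closest earlier result is due to Araujo, Paiva and Zikas \cite{APZ24}, who solved Gizatullin's problem for general quartics of Picard number two. See \cite{ACM23}, \cite{Du24} for singular quartics and \cite{AGP26} for other Fano threefolds. In higher Picard number the Sarkisov links involved have not been classified.

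Our two theorems cover all Picard numbers. The first shows that Question (\ref{q})(2) is a question about lattices.

\begin{theorem}\label{torelli}
Let $S$, $S'$ be K3 surfaces with very ample classes $h_1,h_2$ and $h_1',h_2'$ of degree $4$. Suppose that there is an isometry $\psi:H^2(S,\Z)\to H^2(S',\Z)$, not required to preserve the Hodge structures, such that
$$\psi(\NS(S))\subset\NS(S'),\qquad \psi(h_1)=h_1',\qquad \psi(h_2)=h_2'.$$
Then $c(S';h_1',h_2')\le c(S;h_1,h_2)$. Equality holds if $\psi(\NS(S))=\NS(S')$.
\end{theorem}

The second answers Question (\ref{q})(1) algorithmically.

\begin{theorem}\label{decide}
There is an algorithm which, given two quartic K3 surfaces in $\P^3$ defined over $\overline{\Q}$, decides whether they are Cremona equivalent.
\end{theorem}

\begin{remark}
\par\noindent
\begin{enumerate}
\item An automorphism $g$ of $S_h$ is induced by a Cremona transformation if and only if $c(S;h,g^*h)<\infty$.
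\item In Picard number at most $10$, every isometry $\NS(S)\to\NS(S')$ extends to $H^2$ (\cite[Section 2]{Mo84}). In that range $c$ is an invariant of the abstract triple $(\NS(S),h_1,h_2)$.
\item The algorithm uses absolute constants from boundedness theorems for Fano varieties, which we do not compute. It decides whether some Cremona transformation carries one quartic to the other. We do not obtain a decision procedure for a prescribed isomorphism.
\end{enumerate}
\end{remark}

Both proofs start from the same observation. A birational map to a quartic pair becomes a morphism after blowing up curves on the K3 surface and flopping curves disjoint from it, and these operations deform as long as the N\'eron--Severi group does. This is in the spirit of Beauville's deformation theory of Fano--K3 pairs \cite{Be04}. Our specialization argument is a logarithmic form of that of Matsusaka and Mumford \cite{MM64}; compare \cite{CKT23}.

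For Theorem (\ref{decide}) we also use the Sarkisov program of Corti and Kaloghiros \cite{CK16}. The difficulty is that links between conic bundles and del Pezzo fibrations are unbounded. We replace them by links bounded in terms of the discriminant of $\NS(S)$, at the cost of changing the induced isomorphism of K3 surfaces. The idea of following centres along a chain of links of surfaces is taken from Lin, Shinder and Zimmermann \cite{LSZ23}.

\section{Notation and preliminary results.}\label{sect2}

We use \cite{KM98} for the minimal model program (MMP) and \cite{Hu16} for K3 surfaces.

A \emph{pair} $(V,D)$ consists of an irreducible projective threefold $V$ and an irreducible surface $D\subset V$ not contained in its singular locus. An \emph{equivalence} $(V,D)\dashrightarrow(V',D')$ is a birational map which is an isomorphism at the generic point of $D$ and sends $D$ to $D'$.

The \emph{complexity} of a pair embedded in $\P^m$ is $\max(m,\deg V,\deg D)$. The complexity of an equivalence is the maximum of the complexities of its two pairs and the degree of its graph in the Segre embedding. By means of Chow varieties, pairs of complexity at most $n$ form a constructible set $\mathcal P_n$ defined over $\Q$, and so do equivalences of complexity at most $n$. These sets can be computed from $n$ by quantifier elimination.

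A pair $(Y,S)$ is \emph{good} if $Y$ is $\Q$-factorial and terminal, $S$ is a smooth K3 surface in the smooth locus of $Y$, and $K_Y+S\sim0$. Then $Y$ is factorial (\cite[Lemma 5.1]{Ka88}). Good pairs are canonical, and so is $(\P^3,X)$ for a quartic K3 surface $X$.

\begin{lemma}\label{crepant}
An equivalence between canonical pairs with $K+D\sim0$ is crepant.
\end{lemma}

\begin{proof}
On a common resolution $W$, both discrepancy divisors are members of $|K_W+D_W|$. Each is exceptional over one of the two threefolds, so this system has only one member.
\end{proof}

\begin{lemma}\label{good}
Let $(W,D)$ be a pair with $W$ and $D$ smooth and $D$ birational to a K3 surface $S$. Assume $h^0(K_W)=0$ and $h^0(m(K_W+D))=1$ for all $m\ge1$. Then $(W,D)$ is equivalent to a good pair.
\end{lemma}

\begin{proof}
Let $\pi:D\to S$ be the contraction and $A$ a very ample divisor on $S$. Take $H$ so ample on $W$ that $H-D$ is very ample, $H^1(W,H-D)=0$, and $H|_D-\pi^*A$ is represented by a smooth curve. Blow up this curve, with exceptional divisor $F$, and put $L=H-F$. The strict transform $D'$ is isomorphic to $D$, we have $L|_{D'}=\pi^*A$, and $L-D'$ is the pull-back of $H-D$. So $|L|$ is free, and the morphism it defines maps $D'$ onto $S$.

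Run the $(K+D')$-MMP over the image of this morphism. It does not contract $D'$, which is not uniruled. We obtain a $\Q$-factorial canonical pair $(Y,D_Y)$. Every exceptional divisor of discrepancy zero for this pair has its centre in $D_Y$, since this is true at the start and discrepancies strictly increase over the locus modified by a step. Hence $Y$ is terminal. Moreover $K_Y+D_Y\sim E\ge0$, where $E$ does not contain $D_Y$ because $h^0(K_W)=0$.

The surface $D_Y$ is normal and $K_{D_Y}=E|_{D_Y}$ is nef over the smooth surface $S$. Thus $D_Y=S$ and $E\cap S=\emptyset$. Now run the absolute $(K_Y+S)$-MMP. All its steps take place in $E$, away from $S$. By log abundance \cite{KMM94}, it ends with $E=0$.

Finally, consider the index one cover of $Y$ at a point of $S$. The preimage of $S$ is normal, as the pair is plt, and it is \'etale over $S$ outside the point. Since $S$ is smooth, the cover is trivial. So $S$ is Cartier and $Y$ is smooth along $S$.
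\end{proof}

\begin{lemma}\label{compact}
Let $T_1\subset T_2\subset\cdots$ be constructible subsets of a constructible set $T$ with $T(\C)=\bigcup T_k(\C)$. Then $T=T_k$ for some $k$. If the sets are given effectively over $\overline\Q$, such a $k$ can be computed.
\end{lemma}

\begin{proof}
An irreducible complex variety is not a countable union of proper subvarieties, so the first assertion follows by Noetherian induction. The equality $T=T_k$ can be tested by quantifier elimination.
\end{proof}

\section{Proof of Theorem (\ref{torelli}).}\label{sect3}

\begin{proposition}\label{deform}
Let $\sY\to U$ be a flat projective family over a polydisc with centre $o$. Let $\sS\subset\sY$ be a smooth family of K3 surfaces such that $(Y_o,S_o)$ is good and every line bundle on $S_o$ extends to $\sS$. Let $\varphi$ be an equivalence from $(Y_o,S_o)$ to $(\P^3,X)$, where $X$ is a quartic K3 surface, and let $h$ be the resulting hyperplane class on $S_o$.

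Then, for all $t$ near $o$, there is a birational map $\varphi_t:Y_t\dashrightarrow\P^3$ which restricts on $S_t$ to a birational morphism onto a quartic, given by $|h_t|$. If $\sY=\P^3\times U$, then $\deg\varphi_t=\deg\varphi$.
\end{proposition}

\begin{proof}
We shrink $U$ whenever necessary. Write $(Y,S)=(Y_o,S_o)$ and let $\sL$ be the mobile linear system defining $\varphi$. No member of $\sL$ contains $S$, and $\sL|_S=Z+|h|$ for an effective divisor $Z$. The system $|h|$ is free.

\emph{Step 1. We may assume $Z=0$.} Let $\Gamma$ be an irreducible component of $Z$. Since $H^1(S,\sO_S(\Gamma))=0$, it extends to a relative Cartier divisor on $\sS$. Blow up this subscheme of $\sY$. In local fibre coordinates $(x,y,s)$ we have $\sS=(s=0)$, and the centre is $s=u=0$ with $u=u(x,y,t)$. The blow-up has the charts
$$s=us',\qquad u=su'.$$
It is flat over $U$ and commutes with passage to fibres. The first chart is smooth over $U$ and contains the strict transform of $\sS$, which is isomorphic to $\sS$. On the central fibre the second chart has only isolated $cA$ points, as $\Gamma$ is reduced. The exceptional divisor $E$ of the central fibre is irreducible and Cartier, and $E|_S=\Gamma$. So the new central pair is good.

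The curve $\Gamma$ lies in the base locus of $\sL$, say with multiplicity $m\ge1$. The blow-up replaces $Z$ by the effective divisor $Z-m\Gamma$. After finitely many blow-ups $Z=0$, that is, the base locus of $\sL$ is disjoint from $S$.

\emph{Step 2. After flops, $\varphi$ is a morphism.} Let $M\in\sL$ be general and run the $(K_Y+S+\epsilon M)$-MMP for small $\epsilon>0$. A curve on which $M$ is negative lies in the base locus, which has dimension at most one and misses $S\sim-K_Y$. Every step is therefore a flop away from $S$, and preserves these properties. We reach a good pair $(Y^+,S)$ on which $M$ is nef.

Take a common resolution $p:W\to Y^+$, $q:W\to\P^3$, and write $p^*M=q^*H+F$, where $H$ is a plane. The divisor $F\ge0$ lies over the base locus. Its components have positive discrepancy for $(Y^+,S)$, because $Y^+$ is terminal. By Lemma (\ref{crepant}) they are $q$-exceptional. As $F$ is $q$-nef, the negativity lemma gives $F=0$. Thus $\varphi$ is a birational morphism $Y^+\to\P^3$, and
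$$M^3=1,\qquad h^0(Y^+,M)=4,\qquad H^1(Y^+,M)=0,\qquad H^2(Y^+,\sO_{Y^+})=0.$$

\emph{Step 3. Deformation.} A flop of a terminal threefold extends to any flat deformation over a germ, compatibly with base change (\cite[Theorem 11.10]{KM92}). We obtain a proper flat deformation $\sY^+\to U$ of $Y^+$. It is fibrewise bimeromorphic to $\sY$, and isomorphic to $\sY$ outside small neighbourhoods of the flopped curves.

By the vanishings above, $M$ and its four sections extend to $\sY^+$. They define morphisms $Y_t^+\to\P^3$, which are birational since $M_t^3=1$. The surface $S_t$ is not contracted since $h_t^2=4$. This gives $\varphi_t$, which is algebraic by Chow's theorem.

If $\sY=\P^3\times U$, a general line $\ell\subset\P^3$ avoids all the modifications. Then $\deg\varphi_t=M_t\cdot\ell$ is constant.
\end{proof}

\begin{proposition}\label{special}
Let $\sS\to T$ be a smooth family of K3 surfaces over a smooth curve, with two embeddings in $\P^3\times T$ as families of quartics. Let $\Phi$ be a birational self-map of $\P^3\times T$ over $T$ which carries the first embedding to the second. Then, for every $o\in T$, $\Phi$ restricts to a Cremona transformation of the fibre over $o$ which carries the first embedding of $S_o$ to the second.
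\end{proposition}

\begin{proof}
We work near $o$, with local parameter $t$. Put $P=\P^3\times\{o\}$, and use primes for objects in the target. Let $\omega$ be a rational $4$-form with divisor $-\sS-P$, and define $\omega'$ similarly. By Lemma (\ref{crepant}) on the generic fibre, $\Phi^*\omega'=u\omega$ with $u\in\C(T)$. The residues of both forms along $\sS$ have divisor $-S_o$, so $u$ is a unit. Hence $\omega$ and $\omega'$ have poles along the same divisorial valuations.

The divisor $\sS+P$ has simple normal crossings. So the polar valuations of $\omega$ are $\sS$, $P$, and the monomial valuations centred at $S_o$. The last ones have residue field $\kappa(z)$, where $\kappa=\C(S_o)$, and this field is not rational. The valuation $P'$ is polar, lies over $o$, and has a rational residue field. Therefore $P'=P$, and $\Phi$ restricts to a birational map $P\dashrightarrow P'$.

Localize at the generic point of $S_o$, where the local ring is regular of dimension two, and resolve $\Phi$ by blowing up closed points. Only the blow-up of a node of the polar locus creates a new pole. So the polar locus is a chain
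$$\sS,\ E_1,\ \dots,\ E_r,\ P,$$
with $E_i\simeq\P^1_\kappa$ and $\kappa$-rational nodes. Each $E_i$ is polar for $\omega'$ and differs from $\sS'$ and $P'$, so it maps into $S_o'$.

The node on $\sS$ maps to the generic point of $S_o'$ by the given identification. Since $S_o'$ is not uniruled, a morphism $\P^1_\kappa\to S_o'$ whose image contains the generic point factors through $\operatorname{Spec}\kappa$. Moving along the chain, we see that the node on $P$ also maps by the given identification.
\end{proof}

\begin{proof}[Proof of Theorem (\ref{torelli})]
We may assume that $a=c(S;h_1,h_2)$ is finite. Put $L=\NS(S)$. Via $\psi$, both periods lie in the period domain of $L^\perp$, which has two complex conjugate components. Replacing $S'$ by its complex conjugate, and $\psi$ by $-\psi$, exchanges the components and changes neither the hypotheses nor $c(S';h_1',h_2')$. So we may assume that the periods lie in the same component $\Omega$.

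By the global Torelli theorem, the surjectivity of the period map and the Baily--Borel theorem, the two marked surfaces occur in one algebraic family over a smooth irreducible variety $T$, along which $L$ stays algebraic and $h_1,h_2$ stay very ample. Namely, $T$ is a Zariski open subset of the quotient of $\Omega$ by a suitable torsion free arithmetic group acting trivially on $L$. The family is pulled back from the moduli space of polarized K3 surfaces with level structure (\cite[Chapter 6]{Hu16}). The two embeddings exist \'etale locally on $T$.

The set $T_a=\{t: c(S_t;h_1,h_2)\le a\}$ is constructible. By Proposition (\ref{deform}) it contains a Euclidean neighbourhood of the point of $S$, so it is dense. Choose a curve through the point of $S'$ whose general point lies in $T_a$. Over a smooth finite cover of this curve there is a map $\Phi$ as in Proposition (\ref{special}), given by forms of degree at most $a$. Hence $c(S';h_1',h_2')\le a$. The last assertion follows by symmetry.
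\end{proof}

\section{Proof of Theorem (\ref{decide}): the algorithm.}\label{sect4}

For a quartic K3 surface $X$ with minimal resolution $S$, let $\delta(X)$ be the absolute value of the discriminant of $\NS(S)$. Theorem (\ref{decide}) rests on two propositions.

\begin{proposition}\label{family}
Fix a quartic K3 surface $X$ and an integer $n$. There is an integer $k$ such that every pair in $\mathcal P_n$ which is equivalent to $(\P^3,X)$ is so by an equivalence of complexity at most $k$.
\end{proposition}

\begin{proposition}\label{chain}
There is a computable function $n(\delta)$ with the following property. If two quartic K3 surfaces $X_1$, $X_2$ are Cremona equivalent, then $(\P^3,X_1)$ and $(\P^3,X_2)$ are joined by a finite chain of equivalences, each of complexity at most $n(\delta(X_1))$.
\end{proposition}

\begin{proof}[Proof of Theorem (\ref{decide})]
The N\'eron--Severi lattice of a K3 surface over $\overline\Q$ is computable (\cite[Section 8]{PTL15}). So we can compute $n=n(\delta(X_1))$, and we may assume $n\ge4$. Let $Z_k\subset\mathcal P_n$ be the constructible set of pairs admitting an equivalence of complexity at most $k$ to $(\P^3,X_1)$.

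For $k=n,n+1,\dots$, test whether $Z_k$ contains $(\P^3,X_1)$ and is stable under all equivalences of complexity at most $n$. This is a first-order statement about an algebraically closed field, so it can be decided. By Proposition (\ref{family}) the test succeeds for some $k$. For this $k$, Proposition (\ref{chain}) shows that $X_2$ is Cremona equivalent to $X_1$ if and only if $(\P^3,X_2)\in Z_k$.
\end{proof}

\begin{proof}[Proof of Proposition (\ref{family})]
Let $\Sigma\subset\mathcal P_n$ be the set of pairs equivalent to $(\P^3,X)$. Let $T\subset\mathcal P_n$ be an irreducible locally closed subvariety in which $\Sigma\cap T$ is dense. By Noetherian induction it suffices to find equivalences of bounded complexity over a dense open subset of $T$. We may shrink $T$ and pass to generically finite covers.

Take a simultaneous log resolution over $T$. By semicontinuity and the density of $\Sigma$, its geometric generic fibre satisfies the hypotheses of Lemma (\ref{good}). Spreading out the resulting good pair, we get a family $(\sY,\sS)$ of good pairs over a smooth $T$, fibrewise equivalent to the original family. Here we use that $\Q$-factoriality is an open condition in families of terminal threefolds (\cite[Theorem 12.1.10]{KM92}).

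A dense set of fibres of the polarized family $\sS\to T$ are isomorphic to the minimal resolution $S$ of $X$. Up to automorphisms, $S$ has finitely many polarizations of a given degree (\cite{St85}). So the moduli map is constant, and $\sS\to T$ is analytically locally trivial.

Apply Proposition (\ref{deform}) at a point of $\Sigma$. By local triviality, the quartics it produces are projectively equivalent to $X$. Thus $\Sigma$ contains a Euclidean open subset of $T$. By Baire's theorem, for some $k$ the constructible set of points of $T$ admitting an equivalence of complexity at most $k$ is dense.
\end{proof}

\section{Proof of Proposition (\ref{chain}): links and conic bundles.}\label{sect5}

Fix a Cremona equivalence from $X_1$ to $X_2$. Let $S$ be their common minimal resolution, and put $\delta=\delta(X_1)$.

From now on, a number is \emph{bounded} if it is at most a computable function of $\delta$. A variety, map or divisor is bounded if it is given by a bounded number of polynomials of bounded degree in a bounded number of variables. We use Lemma (\ref{compact}) in the following way. Suppose that an algebraic construction can be carried out for \emph{every} member of an effectively given constructible family. Then it can be carried out with polynomials of computably bounded size: take for $T_k$ the set of members for which polynomials of size at most $k$ suffice.

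Let $a$ be a nef and big class on $S$ with $a^2$ bounded. Then $S$ has a bounded projective embedding in which $a$ is the class of a bounded divisor, obtained by resolving the image of $|3a|$. The form
$$\|x\|^2=2(x\cdot a)^2/a^2-x^2$$
on $\NS(S)$ is positive definite, has determinant $\delta$, and takes values in $\frac1{a^2}\Z$. By Minkowski's theorem,
\begin{equation}\label{basis}
\NS(S)\text{ has a basis of bounded norm.}
\end{equation}
By the Riemann--Roch theorem, a class of bounded norm is represented by a bounded divisor.

By Lemma (\ref{crepant}) and \cite[Theorem 1.1]{CK16}, our equivalence is a composition of Sarkisov links in which all threefolds are $\Q$-factorial and terminal, and the transform of $X_1$ is anticanonical on each of them. We attach a \emph{vertex} to each Mori fibre space which occurs:
\begin{itemize}
\item to a Fano threefold, the threefold with its anticanonical divisor;
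\item to a del Pezzo fibration, its generic fibre over $K=\C(t)$, with the smooth anticanonical curve $C$ cut out by $S$;
\item to a conic bundle, the function field $k\subset\C(\P^3)$ of its base.
\end{itemize}
Each link is a two-ray game over a point, a curve or a surface. We consider these cases in turn.

In a link over a point the two end contractions are $K$-negative. So $-K$ is in the interior of the movable cone, and is nef and big on one of the threefolds of Picard number two in the link. Terminal weak Fano threefolds are bounded (\cite{KMMT00}), together with their anticanonical divisors and their rational contractions (\cite[Proposition 2.8]{HX15}). Thus the whole link is bounded, by an absolute constant. We call it an \emph{edge of type $0$}.

In a link over a curve, the curve is $\P^1$, and the threefolds of relative Picard number two have a common generic fibre $Z$ over $K=\C(t)$. If $Z$ has Picard number one, the link does not change the vertex. Otherwise $Z$ is a del Pezzo surface of Picard number two over $K$ with smooth anticanonical curve $C$, and its two extremal contractions give the two vertices. We call $(Z,C)$ an \emph{edge of type $1$ over $K$}.

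A link over a surface does not change the vertex.

We thus obtain a path of vertices and edges. A vertex is \emph{interior} if both adjacent edges have type $1$ over the same subfield $K$. Two edges meeting at a Fano vertex give bounded models of it, which are identified linearly in a fixed plurianticanonical embedding. In the rest of this section we treat the conic vertices which are not interior.

Let $k$ be a conic vertex. It is a rational function field in two variables. The generic fibre is a conic over $k$ with a point of degree two, whose residue field is $\C(S)=k(\sqrt r)$. Let $\sigma$ be the corresponding involution of $S$, and $\alpha\in\Br(k)$ the class of the conic. Whenever $\alpha=(r,g)$, our pair is equivalent over $k$ to the \emph{standard model}
$$V(r,g):\quad x^2-ry^2=gz^2,\qquad D=(z=0).$$
On a model of $k$, let $\Delta$ be the reduced curve along which $\C(S)/k$ or $\alpha$ ramifies. A \emph{bounded plane} is an identification $k=\C(\P^2)$ for which $\deg\Delta$ is bounded.

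\begin{lemma}\label{norm}
Over a bounded plane there is a standard model with $r$ and $g$ bounded. Any two such models are related by a bounded equivalence.
\end{lemma}

\begin{proof}
We can take $r$ bounded. Then $S$, $\sigma$ and $S\dashrightarrow\P^2$ are bounded, and we use (\ref{basis}) for the resulting polarization. On $\NS(S)$ we have $2\ker(1\pm\sigma)\subset(1\mp\sigma)\NS(S)$. Hence:
\begin{center}
$(*)$ if $(1\pm\sigma)e$ is bounded, then $e$ is bounded modulo $(1\mp\sigma)\NS(S)$.
\end{center}

Take any $g$ with $\alpha=(r,g)$. Write $\dv_S(g)=\Gamma+(1+\sigma)E$, where $\Gamma$ is the sum of the $\sigma$-invariant curves of odd multiplicity. These curves are inert over $k$, and $\alpha$ ramifies along them. So they lie over $\Delta$ or are contracted by $S\dashrightarrow\P^2$, and $\Gamma$ is bounded. By $(*)$,
$$E=E'+(1-\sigma)E''+\dv(\xi)$$
with $E'$ bounded. The function $g/(\xi\cdot\sigma\xi)$ defines the same Brauer class and has bounded divisor $\Gamma+(1+\sigma)E'$. This proves the first assertion.

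Given two bounded standard models, we may rescale $y$ so that they have the same $r$. Then $g'/g=\xi\cdot\sigma\xi$ for some $\xi\in\C(S)$. Write $\dv_S(g'/g)=(1+\sigma)E_0$ with $E_0$ bounded. Since divisors form a permutation module, $\dv(\xi)=E_0+(1-\sigma)E_1$ for some $E_1$. By $(*)$,
$$E_1=E_1'+(1+\sigma)E_1''+\dv(\eta)$$
with $E_1'$ bounded. The function $\xi\cdot\sigma\eta/\eta$ is bounded and has norm $g'/g$. Multiplying $x+y\sqrt r$ by it gives the equivalence.
\end{proof}

\begin{lemma}\label{conic}
Let $k$ be a conic vertex which is not interior. There is a finite sequence of bounded standard models, with consecutive terms related by bounded equivalences, whose two ends fit the two adjacent edges in the following sense. At an edge of type $0$, the end is related to the edge by a bounded equivalence. At an edge of type $1$ over $K$, a generator $t$ of $K$ is a bounded function on the plane.
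\end{lemma}

\begin{proof}
An adjacent edge of type $0$ gives a plane on which $\deg\Delta$ is at most an absolute constant. Completing squares turns its conic bundle into a bounded standard model over this plane. An adjacent edge of type $1$ gives a ruling $k=K(u)$. On its generic fibre $\deg\Delta\le4+7$, since $C\to\P^1_K$ has four branch points and $Z\to\P^1_K$ has $8-K_Z^2$ singular fibres.

Choose a smooth model $\widehat B$ of $k$ on which both of these planes or rulings are morphisms and $\Delta$ has simple normal crossings. Fix a sufficiently small absolute constant $\epsilon>0$. Then $(\P^2,\epsilon\Delta)$ is terminal and log Fano in the first case, and $K+\epsilon\Delta$ is negative on the ruling in the second. So both structures come from Mori fibre spaces which are outputs of the $(K_{\widehat B}+\epsilon\Delta)$-MMP.

By \cite[Theorem 1.3 and its proof]{HM13}, these are joined by Sarkisov links of surfaces obtained from $\widehat B$ by steps of this MMP. A link over a curve preserves the ruling. In a link over a point, the surface $B$ of Picard number two has $-(K_B+\epsilon\Delta)$ ample, and $(B,\epsilon\Delta)$ is $\frac12$-log canonical. By \cite{Al94}, $B$, $\Delta$ and the two contractions of $B$ are bounded. In particular $B$ has a bounded birational map to a bounded plane.

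Two consecutive such surfaces $B$ share a model of Picard number one or a ruling. In the first case the identification is linear in a fixed plurianticanonical embedding. In the second case, the identification of the generic fibres preserves the branch points of $\C(S)/k$. There are at least four of these, since $S$ is not uniruled, and the identification is determined by three of them. In both cases it is bounded.

As the vertex is not interior, the two ends are not the same ruling. So each ruling at an end is a contraction of one of the surfaces $B$. We obtain a sequence of bounded planes, related by bounded Cremona transformations, which fits the two edges. Now apply Lemma (\ref{norm}).
\end{proof}

\section{Proof of Proposition (\ref{chain}): del Pezzo fibrations.}\label{sect6}

Cut the path at the vertices which are not interior. What remains to be treated are the segments
$$v_0,\ Z_1,\ v_1,\ \dots,\ Z_s,\ v_s\qquad(s\ge0)$$
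whose edges have type $1$ over one field $K=\C(t)$. The ends $v_0$ and $v_s$ come with bounded models on which $t$ is bounded, provided by an edge of type $0$ or by Lemma (\ref{conic}). The case $s=0$ covers a del Pezzo vertex between two edges of type $0$. The following statement completes the proof of Proposition (\ref{chain}).

\begin{proposition}\label{segment}
The given models of $v_0$ and $v_s$ are joined by a finite chain of bounded equivalences.
\end{proposition}

The curve $C$ is the generic fibre of a genus one fibration on $S$, with fibre class $f$. Let $G=\operatorname{Gal}(\overline K/K)$ and $\overline C=C_{\overline K}$. As $\Br(K)=0$, we have $\Pic(C)=\Pic(\overline C)^G$. This group is the quotient of $\NS(S)$ by the components of fibres. The group $\Pic^0(C)$ acts on $C$ by translations.

Let $\hat h$ be the N\'eron--Tate height on $\Pic^0(\overline C)$, a positive semidefinite quadratic form. We normalize it so that $\hat h(y|_C)=-\bar y^2$ for $y\in f^\perp\subset\NS(S)$, where $\bar y$ is the projection of $y$ orthogonal to all components of fibres.

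\begin{lemma}\label{height}
\par\noindent
\begin{enumerate}
\item Every $P\in\Pic(C)$ of degree $d$, $1\le d\le9$, is the restriction of a class $a(P)\in\NS(S)$ such that $a(P)-f$ is nef and big and $a(P)^2$ is bounded.
\item $\Pic^0(C)$ is generated by elements of bounded height.
\item Let $a,a'$ be nef classes with bounded squares and with bounded positive degrees $d,d'$ on $f$. Then $a\cdot a'$ is bounded if and only if $\hat h((d'a-da')|_C)$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Lift $P$ to a class $e$. After reflections in components of reducible fibres, $e$ is non-negative on all of them. After adding a multiple of $f$, we have $0<e^2\le2d$. If $\Gamma$ is a $(-2)$-curve with $m=\Gamma\cdot f>0$, then $(me-d\Gamma)^2\le0$ gives $e\cdot\Gamma>-d$. So $e+df$ is nef and big, and we take $a(P)=e+(d+1)f$.

(2) The curve $C$ has a class as in (1). For $a=a(P)$, (\ref{basis}) gives a bounded basis of $f^\perp$, and $\hat h(y|_C)\le-y^2$.

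(3) The class $y=d'a-da'$ has bounded intersection numbers with all components of fibres. So $\hat h(y|_C)+y^2$ is bounded in absolute value. Expanding $y^2$ gives the claim.
\end{proof}

For a del Pezzo surface $Z$ over $K$ with anticanonical curve $C$, its \emph{datum} consists of the lattice $\Lambda(Z)=\Pic(Z_{\overline K})$, the function $\deg x=-K_Z\cdot x$, the action of $G$, and the equivariant restriction map
$$\phi:\Lambda(Z)\to\Pic(\overline C).$$
A \emph{root} is a vector of degree $0$ and square $-2$. The datum of a conic bundle $Z\to\P^1_K$ with fibre class $\ell$ is the restriction of these structures to $\ell^\perp$, the sublattice spanned by the components of geometric fibres.

Two relatively minimal conic bundles which are birational over $\P^1_K$ differ by elementary transformations in smooth fibres (\cite{Is96}). So every vertex $v$ of the segment has a well-defined datum, with lattice $\Lambda(v)$, and it is embedded in the datum of each adjacent edge.

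\begin{lemma}\label{periods}
\par\noindent
\begin{enumerate}
\item A del Pezzo pair $(Z,C)$ over $K$ is determined by its datum. Conversely, give the Picard lattice of a del Pezzo surface a continuous action of $G$ preserving the form and the degree, and an equivariant degree-preserving map $\phi$ which is non-zero on every root. Then this is the datum of a del Pezzo pair over $K$.
\item Two conic bundles with the same datum give equivalent pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Over $\overline K$ this is classical. Given a standard basis $l,e_1,\dots,e_n$, embed $\overline C$ in $\P^2$ by $\phi(l)$ and blow up the points $\phi(e_i)$. For the lattice of a quadric, use the two classes of degree two to embed $\overline C$ in $\P^1\times\P^1$. The result is del Pezzo exactly when no root lies in $\ker\phi$.

On a del Pezzo surface every standard basis comes from a contraction to $\P^2$. Hence an isometry preserving the degree and $\phi$ is induced by a unique isomorphism which is the identity on $\overline C$. Both assertions now follow by Galois descent.

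(2) The pencil $|\phi(\ell)|$ identifies the two bases. The datum gives the positions of the singular fibres and the action of $G$ on their components, hence all residues of the generic conic. Since $\Br(K)=0$, the residues determine its Brauer class. So the two pairs have a common standard model.
\end{proof}

Replacing $\phi(x)$ by $\phi(x)+(\deg x)\tau$, with $\tau\in\Pic^0(C)$, only changes the identification of the anticanonical curve with $C$ by a translation. We call the new datum a \emph{translate}.

A datum is \emph{small} if the extension of $K$ defined by the action of $G$ has a bounded number of branch points, and $\hat h(\phi(x))\le b\,|x^2|$ for all $x$ of degree zero, with $b$ bounded. The data of $v_0$ and $v_s$ are small, since they can be read off from bounded models.

\begin{lemma}\label{small}
A del Pezzo pair with small datum has a bounded model as a pair over $\C$. Suppose that two such pairs have contractions, birational or onto $\P^1_K$, whose data agree up to translation. Then these models are related by a bounded equivalence. The same holds if one or both models are replaced by the given models of the ends of the segment.
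\end{lemma}

\begin{proof}
Put $a=a(\phi(-K_Z))$. Then $(S,a,f)$ is bounded. Choose $o\in C(\overline K)$ on a member of $|a|$. The action of $G$ is trivialized, and $o$ is defined, over a cover of $\P^1$ of bounded degree and genus. Over this cover $C$ has a bounded Weierstrass equation with origin $o$.

For $x$ in a standard basis, the point $\phi(x)-(\deg x)o$ has bounded N\'eron--Tate height. Indeed, with $d=K_Z^2$, its $d$-th multiple is
$$\phi\bigl(dx+(\deg x)K_Z\bigr)+(\deg x)\bigl(a|_C-do\bigr).$$
The difference between the N\'eron--Tate height and the suitably normalized naive height is effectively bounded in terms of the Weierstrass equation (\cite{Zi76}). So these points have bounded coordinates. Thus the datum lies in an effectively given constructible family. By Lemma (\ref{periods})(1) and Lemma (\ref{compact}), the pair has a bounded model, with a bounded identification of its datum.

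For the second assertion, translate one datum so that the data of the contractions coincide. Let $x_0$ be the anticanonical class of the common del Pezzo contraction, or the fibre class of the common conic bundle. By smallness and Lemma (\ref{height})(3), the polarizations of $S$ used for both models have bounded intersection with $a(\phi(x_0))$. This also holds for the model of an end, on which $\phi(x_0)$ is represented by a bounded divisor.

So the two models, together with the identification of their data, lie in an effectively given constructible family. By Lemma (\ref{periods}) every member of this family admits an equivalence. Lemma (\ref{compact}) gives a bounded one.
\end{proof}

\begin{proof}[Proof of Proposition (\ref{segment})]
We keep all the lattices and their inclusions, and change $\phi$ and the action of $G$ until every edge has a small datum. Adjacent data will continue to agree, up to translation, with each other and with the data of the ends. Lemmas (\ref{periods}) and (\ref{small}) then finish the proof.

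\emph{Step 1. Root systems along the segment.} For an edge $Z$, let $R(Z)$ be the set of roots orthogonal to $\Lambda(Z)^G$. The isometries of $\Lambda(Z)$ fixing $K_Z$ form a finite reflection group. The pointwise stabilizer of a subspace in such a group is generated by reflections. So $G$ acts through the Weyl group of $R(Z)$, which is the product of the Weyl groups $W(A)$ of its irreducible components $A$. It follows that there is an orthogonal decomposition
\begin{equation}\label{decomp}
K_Z^\perp\otimes\Q=\Q R(Z)\oplus\Q\theta,
\end{equation}
where $\theta$ generates $\Lambda(Z)^G\cap K_Z^\perp$.

Let $v$ be a vertex adjacent to $Z$, and $R(v)$ the set of all roots of $\Lambda(v)$. If $v$ is a conic vertex, then $R(Z)=R(v)$. Otherwise $Z\to v$ is the blow-up of a closed point $P\in C$, with geometric exceptional classes $e_1,\dots,e_d$. A root in $R(Z)$ has the form $y+\sum n_ie_i$ with $y\in K_v^\perp$ and $\sum n_i=0$. Both summands lie in even negative definite lattices, so one of them vanishes. Thus
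$$R(Z)=R(v)\sqcup\{e_i-e_j:i\ne j\},$$
and the two parts are orthogonal.

Each irreducible component $A$ can therefore be followed along a maximal interval of the segment. If this interval contains $v_0$ or $v_s$, then the heights of $\phi$ on $A$ and the number of branch points of $G\to W(A)$ are bounded. Otherwise call $A$ \emph{transient}. The interval of a transient component begins at an edge $Z_i$, where $A=\{e_j-e_{j'}\}$ comes from the point $P=p_1+\dots+p_d$ blown up by $Z_i\to v_{i-1}$, with $d\ge2$. The lattices of the two vertices just outside the interval are orthogonal to $A$.

\emph{Step 2. Replacing the transient components.} Let $A$ be transient. For each lattice $\Lambda$ in its interval, let $\pr:\Lambda\to A^*$ be the map to the weight lattice given by the intersection form. These maps are compatible with the inclusions. The group $A^*$ is generated by the $\pr(e_j)$, with the single relation that their sum is zero.

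Choose a reduced divisor $P'=p_1'+\dots+p_d'\in|P|$ defined over $K$. Define
$$\chi:A^*\to\Pic^0(\overline C),\qquad \chi(\pr e_j)=p_j'-p_j.$$
Throughout the interval, replace $\phi$ by $\phi'=\phi+\chi\circ\pr$. Replace the homomorphism $G\to W(A)=\mathfrak S_d$ by the permutation action on the $p_j'$, and keep the other factors of the action. The data of the two vertices just outside the interval are unchanged. The new action still preserves the classes defining the contractions, since the Weyl group of $R(Z)$ does.

We check that $\phi'$ is equivariant. Let $\gamma\in G$ act by $w$ before and by $w'$ after the change, with components $w_A,w_A'\in W(A)$. Then
$$\gamma\phi'(x)-\phi'(w'x)=\phi(w_Ax-w_A'x)+\gamma\chi(\pr x)-\chi(w_A'\pr x).$$
The right-hand side depends only on $\pr x$, by the same formula for every lattice in the interval. It vanishes for $x=e_j\in\Lambda(Z_i)$, because $\phi'(e_j)=p_j'$. Hence it vanishes identically.

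The changes for different transient components do not affect each other or the divisors $P$, so we make them simultaneously. For a root $x$ of an edge, the equation $\phi'(x)=0$ is a closed condition on the product of the irreducible varieties
$$\{(p_1',\dots,p_d')\in\overline C^{\,d}:\ p_1'+\dots+p_d'\sim P\}.$$
It fails for the original points. So the bad choices lie in a proper closed subset of the product of the projective spaces $|P|$.

Since $H^1(S,a(P)-f)=0$, the sections of $a(P)$ span $H^0(C,P)$ over $K$. The members of $|a(P)|$ therefore give a Zariski dense subset of $|P|$, and we can take every $P'$ to be cut out by such a member while avoiding the bad choices. As $(S,a(P),f)$ is bounded, the splitting field of $P'$ has a bounded number of branch points, and the differences $p_j'-p_{j'}'$ have bounded height.

Rename $\phi'$ as $\phi$. Every edge now satisfies the conditions of smallness, except possibly on the summand $\Q\theta$ of (\ref{decomp}).

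\emph{Step 3. Reducing $\phi(\theta)$.} Fix an edge $Z$. The class $\theta$ is still $G$-invariant, so $\phi(\theta)\in\Pic^0(C)$. On the lattice of either adjacent vertex, $x\mapsto x\cdot\theta$ is a rational multiple of the degree. Indeed, $\theta$ is a rational combination of $K_Z$ and $\sum e_j$, or of $K_Z$ and $\ell$. There are only finitely many lattice configurations, so $\theta^2$ is bounded and these multiples have a common denominator $N$ which is an absolute constant. For $\tau\in\Pic^0(C)$ put
$$\phi_\tau(x)=\phi(x)+N(x\cdot\theta)\,\tau .$$
This map is equivariant, and on each adjacent vertex it gives a translate of the old datum.

If $\Pic^0(C)$ is finite, then $\hat h(\phi(\theta))=0$ and the datum is already small. Otherwise Lemma (\ref{height})(2) gives $\tau_1$ such that $\phi_{\tau_1}(\theta)$ has bounded height, and a non-torsion element $\tau_2$ of bounded height. Consider $\tau=\tau_1+j\tau_2$ for $0\le j\le240$. On a root orthogonal to $\theta$, the map $\phi_\tau$ agrees with $\phi$. Each of the other roots, of which there are at most $240$, lies in $\ker\phi_\tau$ for at most one $j$. So some $\phi_\tau$ is non-zero on all roots, and it is small by (\ref{decomp}).

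Doing this for every edge proves Proposition (\ref{segment}). This completes the proofs of Proposition (\ref{chain}) and Theorem (\ref{decide}).
\end{proof}

\begin{thebibliography}{KMMT00}
\bibitem[Al94]{Al94} V. Alexeev, \emph{Boundedness and $K^2$ for log surfaces}, Internat. J. Math. 5 (1994).
\bibitem[ACM23]{ACM23} C. Araujo, A. Corti, A. Massarenti, \emph{Birational geometry of Calabi--Yau pairs and 3-dimensional Cremona transformations}, arXiv:2306.00207.
\bibitem[APZ24]{APZ24} C. Araujo, D. Paiva, S. Zikas, \emph{On Gizatullin's problem for quartic surfaces of Picard rank 2}, arXiv:2410.08415.
\bibitem[AGP26]{AGP26} M. Artebani, A. Garbagnati, D. Paiva, \emph{Gizatullin's problem for K3 surfaces in Fano threefolds}, arXiv:2612.06104.
\bibitem[Be04]{Be04} A. Beauville, \emph{Fano threefolds and K3 surfaces}, The Fano Conference, Torino (2004).
\bibitem[CKT23]{CKT23} A. Chambert-Loir, M. Kontsevich, Yu. Tschinkel, \emph{Burnside rings and volume forms with logarithmic poles}, preprint (2023).
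\bibitem[CK16]{CK16} A. Corti, A.-S. Kaloghiros, \emph{The Sarkisov program for Mori fibred Calabi--Yau pairs}, Algebr. Geom. 3 (2016).
\bibitem[Du24]{Du24} T. Ducat, \emph{Quartic surfaces up to volume preserving equivalence}, Selecta Math. 30 (2024).
\bibitem[HM13]{HM13} C. Hacon, J. McKernan, \emph{The Sarkisov program}, J. Algebraic Geom. 22 (2013).
\bibitem[HX15]{HX15} C. Hacon, C. Xu, \emph{Boundedness of log Calabi--Yau pairs of Fano type}, Math. Res. Lett. 22 (2015).
\bibitem[Hu16]{Hu16} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge Univ. Press (2016).
\bibitem[Is96]{Is96} V. A. Iskovskikh, \emph{Factorization of birational maps of rational surfaces from the viewpoint of Mori theory}, Russian Math. Surveys 51 (1996).
\bibitem[Ka88]{Ka88} Y. Kawamata, \emph{Crepant blowing-up of 3-dimensional canonical singularities and its application to degenerations of surfaces}, Ann. of Math. 127 (1988).
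\bibitem[KMM94]{KMM94} S. Keel, K. Matsuki, J. McKernan, \emph{Log abundance theorem for threefolds}, Duke Math. J. 75 (1994).
\bibitem[KMMT00]{KMMT00} J. Koll\'ar, Y. Miyaoka, S. Mori, H. Takagi, \emph{Boundedness of canonical $\Q$-Fano 3-folds}, Proc. Japan Acad. Ser. A 76 (2000).
\bibitem[KM92]{KM92} J. Koll\'ar, S. Mori, \emph{Classification of three-dimensional flips}, J. Amer. Math. Soc. 5 (1992).
\bibitem[KM98]{KM98} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press (1998).
\bibitem[LSZ23]{LSZ23} H.-Y. Lin, E. Shinder, S. Zimmermann, \emph{Factorization centers in dimension 2 and the Grothendieck ring of varieties}, Algebr. Geom. 10 (2023).
\bibitem[MM64]{MM64} T. Matsusaka, D. Mumford, \emph{Two fundamental theorems on deformations of polarized varieties}, Amer. J. Math. 86 (1964).
\bibitem[MP09]{MP09} M. Mella, E. Polastri, \emph{Equivalent birational embeddings}, Bull. London Math. Soc. 41 (2009).
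\bibitem[Mo84]{Mo84} D. R. Morrison, \emph{On K3 surfaces with large Picard number}, Invent. Math. 75 (1984).
\bibitem[Og16]{Og16} K. Oguiso, \emph{Isomorphic quartic K3 surfaces in the view of Cremona and projective transformations}, arXiv:1602.04588.
\bibitem[PQ23]{PQ23} D. Paiva, A. Quedo, \emph{Automorphisms of quartic surfaces and Cremona transformations}, arXiv:2302.09014.
\bibitem[PTL15]{PTL15} B. Poonen, D. Testa, R. van Luijk, \emph{Computing N\'eron--Severi groups and cycle class groups}, Compos. Math. 151 (2015).
\bibitem[St85]{St85} H. Sterk, \emph{Finiteness results for algebraic K3 surfaces}, Math. Z. 189 (1985).
\bibitem[Ta98]{Ta98} N. Takahashi, \emph{An application of Noether--Fano inequalities}, Math. Z. 228 (1998).
\bibitem[Zi76]{Zi76} H. G. Zimmer, \emph{On the difference of the Weil height and the N\'eron--Tate height}, Math. Z. 147 (1976).
\end{thebibliography}

\end{document}
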